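\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\title{\boldmath Domain Wall Annihilation and the Neutrino Mass Ordering in an Exactly Symmetric $A_4$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A spontaneously broken $A_4$ flavor symmetry accounts for large leptonic mixing, but it leaves domain walls, which are normally removed by breaking $A_4$ explicitly. It was recently proposed that invariant flavon cross couplings can remove them instead. We point out that the proposed model retains 24 exactly degenerate vacua. We then construct a model with an exact $A_4\times\mathbb{Z}_4\times\mathbb{Z}_4'$ symmetry in which walls form and all of them annihilate, provided that the heavier flavons condense during inflation and the lightest one after reheating. Cross couplings fix a vacuum that gives maximal $\theta_{23}$ and maximal CP violation and fits the other oscillation parameters. The bias comes from heavy neutrino loops, involves no coupling of its own, and is proportional to $\sin^2\theta_{13}$ at leading order. We derive its sign for all values of the heavy neutrino mass parameters. For the alignment connected to tri-bimaximal mixing, every normally ordered solution is the true vacuum and every inverted one is the false vacuum, so wall annihilation selects the normal ordering. The resulting gravitational wave peak measures the heavy neutrino mass scale and can lie within reach of LISA or the Einstein Telescope.}

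\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The Standard Model does not explain why neutrinos are massive, why leptons mix so much more than quarks, or how the neutrino masses are ordered. Data on the last question have improved quickly: with the JUNO results~\cite{JUNO}, a global fit prefers normal ordering at $3.9\sigma$~\cite{Capozzi}. Non-Abelian discrete symmetries, and $A_4$ in particular~\cite{MaRaj,AF}, give a simple origin for large mixing. In the simplest seesaw realizations either ordering can occur, depending on the relative phase of two couplings.

The flavor symmetry is broken by the vacuum expectation values (VEVs) of scalars called flavons. The standard alignments give tri-bimaximal mixing (TBM), and cross couplings between flavons can tilt them to produce the observed $\theta_{13}$~\cite{PascoliZhou}.

The same breaking produces domain walls, which must not survive~\cite{ZKO}. They can be avoided altogether by breaking the symmetry during inflation~\cite{AntuschNolde,CKN}, but then they emit no gravitational waves. Models with a signal usually add a bias that violates the flavor symmetry~\cite{Gelmini,FuS4,FuA4}. In Ref.~\cite{Gelmini}, explicit breaking in the Majorana masses produces both the bias and $\theta_{13}$. Chen, Matias and Moffett-Smith~\cite{CMM} set a more ambitious goal: realistic mixing and annihilating walls with no explicit breaking. They proposed that the cubic terms and cross couplings of an $A_4\times\mathbb{Z}_4$ invariant potential provide the bias, and related models appear in Refs.~\cite{Puyam,BorahDas}. Invariant terms, however, cannot split vacua that the symmetry relates, and we will see that 24 such vacua remain in Ref.~\cite{CMM}.

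In this paper we construct a model that reaches this goal. Its walls separate two vacua that no symmetry relates, and their energy difference is fixed by the neutrino sector. Several ingredients are known. A field displaced during inflation can pass symmetry breaking on to another field~\cite{AntuschNolde,Hao}. Walls between inequivalent vacua occur in modular flavor models~\cite{KWZ,TitovWang}. Heavy neutrino loops turn explicit breaking into a bias~\cite{Gelmini,BorahSaha}. A loop potential is calculable when symmetries forbid its counterterm~\cite{GeorgiPais,HillRoss}. A real triplet VEV gives maximal $\theta_{23}$ and $\delta_{CP}$~\cite{Ma2015,HRX}. The new results are the complete model with its global minimum, the formula for the bias in terms of the measured mixing angles, and the proof that its sign selects the mass ordering.

In Sec.~\ref{sec:dw} we review domain walls and state when an exact symmetry allows them to annihilate. Sec.~\ref{sec:flavor} applies this condition to $A_4$. We give the flavon potential and its vacuum in Sec.~\ref{sec:flavon}, and the lepton masses and mixing in Sec.~\ref{sec:model}. In Sec.~\ref{sec:bias} we compute the bias and derive the ordering. Gravitational waves are estimated in Sec.~\ref{sec:gw}, and Sec.~\ref{sec:conclusion} summarizes the results.

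\section{Domain Walls}\label{sec:dw}

Consider a real scalar with potential $V=\frac14\lambda_\eta(\eta^2-v_\eta^2)^2$. Its symmetry is restored above $T_c\simeq2v_\eta$. Below $T_c$, regions with $\eta=\pm v_\eta$ are separated by walls with profile and tension
\begin{equation}\label{eq:kink}
\eta(z)=v_\eta\tanh\left(\sqrt{\lambda_\eta/2}\;v_\eta z\right),\qquad
\sigma=\frac{2\sqrt{2\lambda_\eta}}{3}\,v_\eta^3\;.
\end{equation}
The network approaches a scaling regime with energy density $\rho_w\sim\sigma/t$. If the two vacua differ in energy by $\Delta V$, it collapses when $\rho_w$ falls to about $\Delta V$, and the lower vacuum fills space~\cite{Saikawa}.

An exact symmetry restricts this mechanism. Let $G$ be an exact finite global symmetry. At every loop order and every temperature the effective potential obeys
\begin{equation}
V_{\rm eff}(g\Phi;T)=V_{\rm eff}(\Phi;T)\;,\qquad g\in G\;.
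\end{equation}
Suppose that some scalars have VEVs which inflation makes uniform and reheating does not erase. We call these the early fields, and denote by $G_0$ the subgroup that leaves their VEVs invariant. The thermal state after reheating is $G_0$ invariant. If a vacuum $\Phi_0$ is reached in a later transition, then every $g\Phi_0$ with $g\in G_0$ is reached with the same probability and has the same energy. The number of these vacua is
\begin{equation}\label{eq:Ndeg}
N_{\rm deg}=\frac{|G_0|}{|G_0\cap{\rm Stab}(\Phi_0)|}\;.
\end{equation}
The walls between them feel neither a pressure difference nor an imbalance of populations. A bias can therefore remove the whole network only if $N_{\rm deg}=1$.

\section{Flavor Symmetries}\label{sec:flavor}

We work in the Ma-Rajasekaran basis, in which $A_4$ acts on real triplets by rotations (Appendix~\ref{app:A}). The model of Ref.~\cite{CMM} has a triplet $\phi$ for the charged leptons, and a triplet $\chi$ and a singlet $\eta$ for the right-handed neutrinos. The alignments
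\begin{equation}\label{eq:standard}
\langle\phi\rangle\propto(1,1,1)\;,\qquad\langle\chi\rangle\propto(1,0,0)
\end{equation}
give TBM. The $\mathbb{Z}_4$ generator reverses the signs of $\chi$ and $\eta$, so the group acting on the scalars is $A_4\times\mathbb{Z}_2$, of order 24.

The vacuum has $\eta\neq0$, so its stabilizer lies in $A_4$. The two triplet VEVs are not parallel, and a rotation that fixes two non-parallel vectors is the identity. The stabilizer is thus trivial, and the vacuum is one of 24 with exactly the same energy. Cubic terms, cross couplings and loops can split different orbits of the group, but they cannot split these 24.

Equation~\eqref{eq:Ndeg} also shows what can be done about this. Table~\ref{tab:deg} lists $N_{\rm deg}=|G_0|$ for each choice of early fields that leaves at least one flavon to condense later. Only one choice works: both triplets are early, and the walls are those of $\eta$.

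\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}
\hline
Early fields & none & $\eta$ & $\phi$ & $\chi$ & $\phi,\eta$ & $\chi,\eta$ & $\phi,\chi$\\
\hline
$N_{\rm deg}$ & 24 & 12 & 6 & 4 & 3 & 2 & 1\\
\hline
\end{tabular}
\caption{Number of exactly degenerate vacua populated in the $A_4\times\mathbb{Z}_4$ model, with early triplets aligned as in Eq.~\eqref{eq:standard}.}
\label{tab:deg}
\end{table}

With this field content, however, the renormalizable terms $\eta\,\phi\cdot\chi$, $\eta\,(\phi\phi)_{\bf 3}\cdot\chi$ and $\eta\,\chi_1\chi_2\chi_3$ are allowed. They make the bias a free parameter, which must be chosen tiny if the walls are to live long enough to radiate. We forbid them with a second $\mathbb{Z}_4$.

\section{Flavon Sector}\label{sec:flavon}

\subsection{Flavon Potential}

Our symmetry is $G=A_4\times\mathbb{Z}_4\times\mathbb{Z}_4'$, with the charges in Table~\ref{tab:fields}. The flavons $\phi$, $\chi$ and $\eta$ are real. Relative to Ref.~\cite{CMM} we add a complex singlet flavon $\rho$ and a second triplet $S$ of sterile fermions. Quarks are neutral, so $G$ has no color anomaly.

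\begin{table}[ht]
\centering
\begin{tabular}{cccccccccccc}
\hline
Fields & $\phi$ & $\chi$ & $\rho$ & $\eta$ & $H$ & $L$ & $N$ & $S$ & $e_R$ & $\mu_R$ & $\tau_R$\\
\hline
$A_4$ & $\bf 3$ & $\bf 3$ & $\bf 1$ & $\bf 1$ & $\bf 1$ & $\bf 3$ & $\bf 3$ & $\bf 3$ & $\bf 1$ & $\bf 1''$ & $\bf 1'$\\
$\mathbb{Z}_4$ & $1$ & $-1$ & $-i$ & $1$ & $1$ & $i$ & $i$ & $1$ & $i$ & $i$ & $i$\\
$\mathbb{Z}_4'$ & $1$ & $1$ & $-i$ & $-1$ & $1$ & $1$ & $1$ & $i$ & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\caption{Fields and their transformation properties.}
\label{tab:fields}
\end{table}

Consider an invariant scalar operator that is odd in $\eta$. By $\mathbb{Z}_4'$, the numbers of $\rho$ and $\rho^*$ factors differ by $2$ modulo $4$. By $\mathbb{Z}_4$, the operator is then odd in $\chi$, and by $A_4$ it contains at least two triplets. The lowest such operator is $\eta\rho^2\,\chi\cdot\phi$, of dimension five. The most general renormalizable potential is therefore even under $\eta\to-\eta$ with all other fields held fixed. This parity is accidental. It is not an element of $G$, and the Yukawa couplings do not respect it.

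\subsection{Flavon Cross Couplings}\label{sec:cross}

The allowed couplings of $\phi$ and $\chi$ are those of Ref.~\cite{CMM}, including the cubic terms $\phi^3$ and $\phi\chi^2$. To control the global minimum we take a point in coupling space where the potential is a sum of squares,
\begin{align}
V={}&\lambda_1\sum_iF_i^2+\lambda_2\left|(\phi\phi)_{\bf 1'}-q\,(\chi\chi)_{\bf 1'}\right|^2
+\lambda_3(\chi\cdot\chi-v_\chi^2)^2+\lambda_4(\phi\cdot\phi-v_\phi^2)^2\nonumber\\
&+\lambda_5(|\rho|^2-v_\rho^2)^2+\lambda_6({\rm Im}\,\rho^2)^2+\frac{\lambda_\eta}{4}(\eta^2-v_\eta^2)^2\;.\label{eq:V}
\end{align}
All the $\lambda$'s are positive, $q$ is complex, and $F$ is the triplet with
\begin{equation}
F_1=\phi_2\phi_3+\chi_2\chi_3-u\,\phi_1
\end{equation}
and cyclic permutations, where $u$ is a mass. We take $\varepsilon\equiv v_\chi^2/u^2\ll1$.

Let $n$ be any real unit vector such that $n_s\equiv n_1+n_2+n_3\neq0$ and the $n_i^2$ are not all equal. In Appendix~\ref{app:B} we show that, for small $\varepsilon$, one can choose $q$ and $v_\phi$ so that the global minima of $V$ are exactly
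\begin{equation}\label{eq:vac}
\phi=u\left[(1,1,1)+\mathcal{O}(\varepsilon)\right],\qquad\chi=v_\chi n\;,\qquad\rho=v_\rho\;,\qquad\eta=\pm v_\eta
\end{equation}
and their images under $G$. The cross couplings can thus tilt $\chi$ by a finite angle while $\phi$ stays aligned. The Hessian at these minima and the quartic part of $V$ are positive definite. The same vacuum structure therefore persists in an open set of the most general renormalizable flavon couplings.

We assume that $v_\eta\ll v_\chi,v_\rho$, and that $\phi$, $\chi$ and $\rho$ are heavier than both the Hubble rate during inflation and the highest temperature after it. These are then the early fields. We also assume that reheating heats $\eta$ above $T_c$. As usual, the hierarchies among scalar masses, including the electroweak one, are put in by hand.

To find $G_0$, let $(g,k,l)\in A_4\times\mathbb{Z}_4\times\mathbb{Z}_4'$ fix the early VEVs. Fixing $\phi$ makes $g$ a cyclic permutation. Fixing $\chi$ requires $(-1)^kgn=n$. Summing the components shows that $k$ is even, and then $g=1$. Fixing $\rho$ requires $k+l=0$ modulo $4$, so $l$ is even too. Hence $G_0$ acts trivially on all scalars, and $N_{\rm deg}=1$. The transition at $T_c$ populates just the two vacua of Eq.~\eqref{eq:vac}. No element of $G$ relates them, and the wall between them is the kink of Eq.~\eqref{eq:kink}.

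\section{Particle Model and Neutrino Parameters}\label{sec:model}

\subsection{Particle Model}

All the renormalizable lepton Yukawa couplings allowed by $G$, together with the usual charged lepton operators, are
\begin{align}
-\mathcal{L}={}&y_D(\bar LN)_{\bf 1}\tilde H+\frac{y_N}{2}(\overline{N^c}N)_{\bf 3}\cdot\chi+y_\rho\,\rho\,(\overline{N^c}S)_{\bf 1}+\frac{y_S}{2}\,\eta\,(\overline{S^c}S)_{\bf 1}\nonumber\\
&+\frac{y_e}{\Lambda}(\bar L\phi)_{\bf 1}He_R+\frac{y_\mu}{\Lambda}(\bar L\phi)_{\bf 1'}H\mu_R+\frac{y_\tau}{\Lambda}(\bar L\phi)_{\bf 1''}H\tau_R+{\rm h.c.}
\end{align}
Define $b=y_Nv_\chi$, $D=y_\rho v_\rho$ and $\mu_S=y_S\langle\eta\rangle$, all complex and nonzero. In the basis $(N,S)$ the heavy mass matrix is
\begin{equation}\label{eq:M}
\mathcal{M}=\begin{pmatrix}bX&D\,{\bf 1}\\D\,{\bf 1}&\mu_S{\bf 1}\end{pmatrix},\qquad
X=\begin{pmatrix}0&n_3&n_2\\n_3&0&n_1\\n_2&n_1&0\end{pmatrix}.
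\end{equation}
With $m_D=y_D\langle H\rangle$, the seesaw formula gives
\begin{equation}\label{eq:mnu}
M_\nu=-m_D^2\,(a+bX)^{-1}\;,\qquad a\equiv-\frac{D^2}{\mu_S}\;.
\end{equation}
Crossing a wall reverses the sign of $a$ and changes nothing else in $M_\nu$.

The matrix $X$ is diagonalized by a real orthogonal matrix $O$. Its eigenvalues satisfy
\begin{equation}\label{eq:x}
\sum_kx_k=0\;,\qquad\sum_kx_k^2=2\;,\qquad E\equiv x_1x_2x_3=2n_1n_2n_3\;.
\end{equation}
The light neutrino masses are
\begin{equation}
m_k=\frac{|m_D|^2}{|M_k|}\;,\qquad M_k=a+bx_k\;.
\end{equation}
Up to $\mathcal{O}(\varepsilon)$ and Majorana phases, the mixing matrix is
\begin{equation}
U_{PMNS}=\frac{1}{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega^2&\omega\\1&\omega&\omega^2\end{pmatrix}O\;,\qquad\omega=e^{2\pi i/3}\;.
\end{equation}
Its last two rows are complex conjugates of each other, which implies~\cite{Ma2015,HRX}
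\begin{equation}\label{eq:cobi}
\sin^2\theta_{23}=\frac12\;,\qquad\cos\delta_{CP}=0\;.
\end{equation}
Exchanging $n_2$ and $n_3$ reverses $\delta_{CP}$, and we choose the order that gives $270^\circ$.

The other two angles determine the $x_k$. Write $e_k=|U_{ek}|^2$. These are the squared components of $(1,1,1)/\sqrt3$ in the eigenbasis of $X$, so
\begin{equation}\label{eq:moments}
\sum_ke_k=1\;,\qquad\sum_ke_kx_k=\frac23n_s\;,\qquad\sum_ke_kx_k^2=\frac{1+n_s^2}{3}\;.
\end{equation}
Eliminating $n_s$ gives $\sum_ke_kx_k^2=\frac34(\sum_ke_kx_k)^2+\frac16\sum_kx_k^2$. For $(x_1,x_2,x_3)\propto(1,y,-1-y)$ this becomes
\begin{equation}\label{eq:quad}
c_2y^2+c_1y+c_0=0\;,
\end{equation}
where
\begin{align}
c_0&=2e_3-\tfrac34\left(e_1-e_3-\tfrac23\right)^2\;,\nonumber\\
c_1&=2e_3-\tfrac32(e_1-e_3)(e_2-e_3)-\tfrac13\;,\\
c_2&=e_2+e_3-\tfrac34(e_2-e_3)^2-\tfrac13\;.\nonumber
\end{align}
Conversely, given the $x_k$, the $n_i$ are the roots of $z^3-n_sz^2+\frac12(n_s^2-1)z-\frac12E$. We use the freedom $(b,n)\to(-b,-n)$ to set $x_1>0$.

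At the TBM point $e=(\frac23,\frac13,0)$ the roots of Eq.~\eqref{eq:quad} are $y=0$ and $y=-8$. The first is the alignment of Eq.~\eqref{eq:standard}. We call its continuation the standard branch, and the continuation of the other root the second branch. Since $c_1=-\frac23$ at the TBM point, the standard branch has
\begin{equation}\label{eq:E13}
E=-3\sin^2\theta_{13}+\mathcal{O}(\theta_{13}^4)\;,
\end{equation}
where we count $\frac13-\sin^2\theta_{12}$ as $\mathcal{O}(\theta_{13}^2)$, as the data indicate.

\subsection{Neutrino Parameters}

We use the normal ordering best fit of Ref.~\cite{Capozzi}: $\sin^2\theta_{12}=0.3047$, $\sin^2\theta_{13}=0.02218$, $\Delta m^2_{21}=7.465\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{31}=2.509\times10^{-3}\,{\rm eV}^2$. In that fit $\sin^2\theta_{23}=\frac12$ lies within $1\sigma$ and $\delta_{CP}=270^\circ$ within $2\sigma$. The value $\sin^2\theta_{23}\approx0.581$, obtained in Ref.~\cite{CMM} from earlier data, is now outside the $3\sigma$ range.

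These angles give $(c_0,c_1,c_2)=(0.04430,-0.56103,-0.07024)$. On the standard branch $y=0.0782$, and
\begin{equation}\label{eq:branchA}
x=(0.9603,\;0.0751,\;-1.0354)\;,\quad E=-0.0747\;,\quad\{n_i\}=\{0.9602,\;0.2066,\;-0.1882\}\;.
\end{equation}
On the second branch $y=-8.065$, and
\begin{equation}\label{eq:branchB}
x=(0.131,\;-1.059,\;0.928)\;,\quad E=-0.129\;,\quad\{n_i\}=\{-0.895,\;0.411,\;0.176\}\;.
\end{equation}
Both directions are real and meet the conditions of Sec.~\ref{sec:cross}.

Because $M_k$ is linear in $x_k$, the masses obey
\begin{equation}\label{eq:sumrule}
(x_2-x_3)M_1+(x_3-x_1)M_2+(x_1-x_2)M_3=0\;.
\end{equation}
A spectrum is realized for some $a$ and $b$ exactly when the moduli of the three terms can form a triangle. For normal ordering on the standard branch this reads $|1.1105/m_1-1.9958/m_2|\le0.8852/m_3$, and gives
\begin{equation}\label{eq:masses}
5.1\le\frac{m_1}{\rm meV}\le6.8\;,\qquad65.5\le\frac{\sum_km_k}{\rm meV}\le68.3\;,\qquad m_{\beta\beta}\le\sum_ke_km_k\le9.0\ {\rm meV}\;.
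\end{equation}
The ratio $b/a$ is real at the lower and upper ends of this range, where it equals $1.176$ and $0.745$. These are tree level values for the central inputs.

The standard branch also has inverted solutions, with $m_3\gtrsim15$ meV. The mass matrix alone therefore does not fix the ordering.

\section{Bias and Mass Ordering}\label{sec:bias}

\subsection{The One-Loop Bias}

Scalar loops respect the accidental parity, so at one loop only the heavy neutrinos distinguish the two vacua. Their contribution to the potential is~\cite{CW}
\begin{equation}
V_1=-\frac{1}{16\pi^2}\int_0^\infty ds\;s\,\ln\det(s+\mathcal{M}^\dagger\mathcal{M})\;,
\end{equation}
where $s$ is the Euclidean momentum squared. Rotating $N$ and $S$ by $O$ splits $\mathcal{M}$ into three $2\times2$ blocks. Block $k$ contributes a factor $s^2+t_ks+d_k$ to the determinant, with
\begin{equation}
t_k=t_0+|b|^2x_k^2\;,\qquad t_0=2|D|^2+|\mu_S|^2\;,\qquad d_k=|\mu_S|^2|a+bx_k|^2\;.
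\end{equation}
Let $R={\rm Re}(ab^*)$ in the vacuum $\eta=+v_\eta$. The determinants in the vacua $\eta=\pm v_\eta$ are
\begin{equation}
Q_\pm(s)=\prod_k\left(A\pm Bx_k+Cx_k^2\right),
\end{equation}
where
\begin{equation}
A=s^2+t_0s+|D|^4\;,\qquad B=2|\mu_S|^2R\;,\qquad C=|b|^2(s+|\mu_S|^2)\;.
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$, Eq.~\eqref{eq:x} implies $\sum_kx_k(x_i^2+x_j^2)=-3E$ and $\sum_kx_kx_i^2x_j^2=-E$. Collecting the terms odd in $B$, we obtain
\begin{equation}\label{eq:odd}
Q_+-Q_-=-2EB\,W(s)\;,\qquad W\equiv3AC+C^2-B^2\;.
\end{equation}
The bias is
\begin{equation}\label{eq:bias}
\Delta V\equiv V_1(-v_\eta)-V_1(+v_\eta)=\frac{1}{16\pi^2}\int_0^\infty ds\;s\,\ln\frac{Q_+}{Q_-}\;.
\end{equation}
Since $W\sim s^3$ and $Q_\pm\sim s^6$, the integral converges, as it must when no counterterm exists.

Equation~\eqref{eq:odd} ties the bias to the mixing angles. It vanishes at the TBM alignment, where $E=0$. Nearby it carries the factor $E\simeq-3\sin^2\theta_{13}$. The tilt of $\chi$ that produces the reactor angle is thus also what makes the walls unstable.

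To evaluate Eq.~\eqref{eq:bias}, write the logarithm for each block as the integral of $1/(s^2+t_ks+d)$ over $d$, between $d_k^\pm=|\mu_S|^2|a\pm bx_k|^2$. Let $\kappa_\pm$ be the roots of $\kappa^2-t_k\kappa+d$. The $s$ integral up to a large cutoff $s_{\max}$ equals $\ln s_{\max}-\ell_k$, with
\begin{equation}
\ell_k=\frac{\kappa_+\ln\kappa_+-\kappa_-\ln\kappa_-}{\kappa_+-\kappa_-}\;.
\end{equation}
We have $d_k^+-d_k^-=2Bx_k$, so the cutoff cancels in the sum over $k$. Denoting by $\bar\ell_k$ the average of $\ell_k$ over the interval in $d$, we find
\begin{equation}\label{eq:K}
\Delta V=\frac{|D|^4}{4\pi^2}\,{\rm Re}\!\left(\frac ba\right)K\;,\qquad K=-\sum_kx_k\bar\ell_k\;.
\end{equation}
For $|\mu_S/a|\to0$ one has $K\to-\sum_kx_k\ln x_k^2$, which depends only on $\theta_{12}$ and $\theta_{13}$ and equals $0.539$ on the standard branch.

\subsection{Sign of the Bias}

We now show that, for all nonzero complex $b$, $D$ and $\mu_S$,
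\begin{equation}\label{eq:sign}
{\rm sign}\,\Delta V=-{\rm sign}(ER)\;.
\end{equation}
In other words, the true vacuum is the one with $E\,{\rm Re}(ab^*)<0$.

If $ER=0$, then $Q_+=Q_-$ and $\Delta V=0$. Otherwise note that $(x_k,B)\to(-x_k,-B)$ leaves $Q_\pm$ unchanged, while $B\to-B$ exchanges them. It is thus enough to show that $\Delta V>0$ when $E<0$ and $B>0$. In this case we may label the eigenvalues so that $x_1,x_2>0>x_3$.

The inequality $\ln z\ge1-1/z$ and Eq.~\eqref{eq:odd} give
\begin{equation}\label{eq:lower}
16\pi^2\Delta V\ge2|E|B\int_0^\infty ds\;\frac{s\,W(s)}{Q_+(s)}\;.
\end{equation}
All coefficients of the polynomial $W$ are positive, except possibly the constant term. Hence $W$ is increasing and convex for $s\ge0$. If $W(0)\ge0$ we are done.

Suppose instead that $W(0)<0$. Then $W$ has a single positive zero $s_0$, and $W(s)\ge W'(s_0)(s-s_0)$. The integral in Eq.~\eqref{eq:lower} is then positive if $\bar s>s_0$, where $\bar s$ is the mean of $s$ with the positive weight $s/Q_+$. We compare $\bar s$ and $s_0$ through the function
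\begin{equation}
g(s)=s\,\frac{Q_+'(s)}{Q_+(s)}=\sum_{i=1}^6\frac{s}{s+\kappa_i}\;,
\end{equation}
where the $\kappa_i$ are the eigenvalues of $\mathcal{M}^\dagger\mathcal{M}$. This function is increasing and concave.

First we bound $g(\bar s)$ from below. Only the lighter state of block 3 can be massless, so $s^2/Q_+$ vanishes at both $s=0$ and $s=\infty$. Its derivative is $(2-g)\,s/Q_+$, so the mean of $g$ equals $2$. Jensen's inequality then gives
\begin{equation}\label{eq:gbar}
g(\bar s)\ge2\;.
\end{equation}

Next we bound $g(s_0)$ from above. Define
\begin{equation}
\Gamma=\frac{t_0}{|D|^4}+\frac{1}{|\mu_S|^2}\;.
\end{equation}
We have $AC\ge A(0)C(0)(1+\Gamma s)$, and $|\mu_Sa|=|D|^2$ gives $B^2\le4A(0)C(0)$. The condition $W(s_0)=0$ therefore implies $3(1+\Gamma s_0)\le4$, or $\Gamma s_0\le\frac13$. For $k=1,2$ we have $Rx_k>0$, so $|a+bx_k|^2\ge|a|^2+|b|^2x_k^2$. The two inverse eigenvalues of each of these blocks thus sum to $t_k/d_k\le\Gamma$. The larger eigenvalue of block 3 is at least $t_3/2\ge|D|^2\ge2/\Gamma$. The smaller one contributes at most $1$ to $g$. Using $s_0/(s_0+\kappa_i)\le s_0/\kappa_i$ for the other five, we obtain
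\begin{equation}
g(s_0)\le1+\frac52\,\Gamma s_0\le\frac{11}{6}\;.
\end{equation}
Together with Eq.~\eqref{eq:gbar} this gives $s_0<\bar s$, which proves Eq.~\eqref{eq:sign}.

\subsection{Selection of the Mass Ordering}

Both branches have $E<0$, so the surviving vacuum has ${\rm Re}(ab^*)>0$. We now let $R$ denote ${\rm Re}(ab^*)$ in the vacuum under discussion. The ordering follows from
\begin{equation}\label{eq:diff}
|M_i|^2-|M_j|^2=(x_i-x_j)\left(2R-|b|^2x_k\right).
\end{equation}

On the standard branch $x_1>x_2>0>x_3$. Normal ordering requires $|M_1|>|M_3|$, that is $2R>|b|^2x_2>0$. Every normally ordered solution is therefore a true vacuum, with a nonzero bias.

Now take an inverted spectrum and suppose that $R\ge0$. Equation~\eqref{eq:diff} would give
\begin{equation}
\frac{|M_3|^2-|M_1|^2}{|M_1|^2-|M_2|^2}\le\frac{(x_1-x_3)\,x_2}{(x_1-x_2)\,|x_3|}=0.16\;.
\end{equation}
The left side equals $(|\Delta m^2_{31}|/\Delta m^2_{21})\,m_2^2/m_3^2$, which exceeds $30$. Every inverted solution thus has $R<0$. It is a false vacuum, and it disappears with the walls. On the standard branch, only normal ordering survives.

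On the second branch $x_2<x_1<x_3$. Since $|a+bx|^2$ is convex in $x$, $|M_1|$ cannot be the largest of the three, and normal ordering is impossible. The inverted solutions there are true vacua, because $m_1<m_2$ requires $2R>|b|^2x_3>0$. For them Eq.~\eqref{eq:sumrule} gives $m_3>0.42\,m_1$, and hence $\sum_km_k>0.13$ eV. This is above the bound of $0.12$ eV from Planck and baryon acoustic oscillations in $\Lambda$CDM~\cite{Planck}. If that bound is imposed, the model predicts normal ordering without a choice of branch.

\section{Gravitational Wave Spectrum from Domain Walls}\label{sec:gw}

Our network has two vacua and the profile of Eq.~\eqref{eq:kink}, so published simulations of $\mathbb{Z}_2$ walls apply directly. We use the following results~\cite{HKS,Saikawa}. In the scaling regime $\rho_w=\mathcal{A}\sigma/t$ with $\mathcal{A}\simeq0.8$. The walls annihilate when $\Delta V=C_{\rm ann}\rho_w$, and we take $C_{\rm ann}=2$. The spectrum peaks at the Hubble frequency at that time, with $d\rho_{GW}/d\ln f\simeq0.7\,G_N\mathcal{A}^2\sigma^2$. It scales as $f^3$ below the peak and roughly as $f^{-1}$ above it.

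In radiation domination, the energy fraction of the walls and the temperature at annihilation are
\begin{equation}
\alpha=\frac{4C_{\rm ann}\mathcal{A}^2\sigma^2}{3M_P^2\,\Delta V}\;,\qquad
T_{\rm ann}=\left(\frac{30\,\Delta V}{\pi^2g_*C_{\rm ann}\,\alpha}\right)^{1/4},
\end{equation}
with $M_P=2.4\times10^{18}$ GeV. The walls disappear before they dominate if $\alpha\ll1$. For $g_*\simeq110$, redshifting to the present gives
\begin{equation}\label{eq:peak}
\Omega h^2|_{peak}\simeq3.3\times10^{-7}\,\alpha^2\;,\qquad f_{peak}\simeq1.7\times10^{-7}\,{\rm Hz}\;\frac{T_{\rm ann}}{\rm GeV}\;.
\end{equation}
These are order of magnitude estimates. Recent simulations that follow the collapse find a larger amplitude and a modified shape, and do not all agree with one another~\cite{Barbini}.

\subsection{Gravitational Waves and the Seesaw Scale}

As a benchmark we take the standard branch with $b/a=1.176$ and $|\mu_S|=0.1|D|=0.01|a|$. In units of $|a|$ one finds $t_k=(1.2955,\,0.0279,\,1.5028)$ and $\bar\ell_k=(0.260,\,-3.368,\,0.408)$. Equation~\eqref{eq:K} then gives
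\begin{equation}\label{eq:bench}
K=0.426\;,\qquad\Delta V=0.0127\,|D|^4\;.
\end{equation}
The six heavy neutrinos have masses between $0.018|D|$ and $12|D|$. Eliminating the tension from Eq.~\eqref{eq:peak}, we get
\begin{equation}\label{eq:measure}
|D|\simeq2\times10^7\ {\rm GeV}\left(\frac{f_{peak}}{\rm Hz}\right)\left(\frac{\Omega h^2|_{peak}}{10^{-10}}\right)^{1/8}.
\end{equation}
A measured peak would thus give the mass that links the two sterile triplets. The coefficient changes by less than $10\%$ as $|\mu_S/a|$ is lowered to zero.

Table~\ref{tab:bench} shows two examples. In both we take $\lambda_\eta=\frac12$, $v_\chi=v_\rho=30v_\eta$ and $u=30v_\chi$, so that $\varepsilon\simeq10^{-3}$. The neutrino Yukawa couplings then range from about $3\times10^{-6}$ to $10^{-3}$. The bias is at most about $10^{-12}$ of the barrier height, so both vacua percolate. The peaks lie in the bands of LISA and the Einstein Telescope, whose projected sensitivities there reach $\Omega h^2\sim10^{-12}$ or better~\cite{Schmitz}.

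\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & LISA & Einstein Telescope\\
\hline
$|D|$ [GeV] & $5\times10^4$ & $3\times10^8$\\
$v_\eta$ [GeV] & $5\times10^8$ & $1.6\times10^{11}$\\
\hline
$\sigma$ [GeV$^3$] & $8.3\times10^{25}$ & $2.7\times10^{33}$\\
$\Delta V$ [GeV$^4$] & $7.9\times10^{16}$ & $1.0\times10^{32}$\\
$\alpha$ & $0.025$ & $0.021$\\
$T_{\rm ann}$ [GeV] & $1.4\times10^4$ & $9.1\times10^7$\\
$f_{peak}$ [Hz] & $2.4\times10^{-3}$ & $15$\\
$\Omega h^2|_{peak}$ & $2\times10^{-10}$ & $1.5\times10^{-10}$\\
\hline
\end{tabular}
\caption{Two benchmarks. The first two rows are inputs. The tension and bias follow from Eqs.~\eqref{eq:kink} and~\eqref{eq:bench}.}
\label{tab:bench}
\end{table}

A peak in the pulsar timing band would need $|D|$ of order a GeV. The lightest sterile neutrino would then weigh tens of MeV, a range that cosmology strongly constrains~\cite{HKL}. Unlike Ref.~\cite{CMM}, we do not propose an explanation of the pulsar timing signal.

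\subsection{Plasma Effects and Higher Order Corrections}

At finite temperature, the integral in Eq.~\eqref{eq:bias} becomes a Matsubara sum of the same function $\ln(Q_+/Q_-)$. For $|b|\ge|a|$, as in the benchmarks, $W(0)\ge0$. Every term is then positive, and the same vacuum is favored at all temperatures. The thermal part of the bias is at most $\frac{T^2}{24}\sum_i|\Delta\kappa_i|$, where $\Delta\kappa_i$ is the change of a squared mass across the wall. Here $\sum_i|\Delta\kappa_i|=0.50|D|^2$ and $T_{\rm ann}\simeq0.3|D|$, so the correction is at most about $15\%$.

The $S$ particles reflect from the wall with probability of about $|\mu_S|^2/p_z^2$. We estimate the resulting drag as $|\mu_S|^2T^2/4$, which is about $2\%$ of the bias at $T_{\rm ann}$. We assume that the coupling $\eta^2H^\dagger H$ is well below $T_{\rm ann}/v_\eta$, so that Higgs bosons cross the wall freely. The $\eta$ quanta released in the collapse decay to $S$ pairs at the rate $3|y_S|^2m_\eta/16\pi$. In both benchmarks this is more than $10^4$ times the Hubble rate, so they leave no relic.

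Two-loop corrections to the bias either shift the VEVs or carry two more powers of a neutrino Yukawa coupling. The latter are negligible for these benchmarks.

Physics above the flavor scale could generate the invariant operator $c\,\eta\rho^2\chi\cdot\phi/M_P$. If $c$ is of the order of $|y_Sy_\rho^2y_N|$, the product of couplings needed to violate the accidental parity, the bias changes by a fraction of about $400\,u/M_P$. This is about $2\%$ or less. Our predictions for the ordering and for the signal assume that this operator is subdominant. A much larger $c$ would still remove the walls without breaking $G$, but it would weaken the signal and leave the ordering undetermined.

\section{Conclusion}\label{sec:conclusion}

We have constructed an $A_4$ model of leptons in which domain walls form and annihilate although no imposed symmetry is broken explicitly. This is possible because the flavons that condense during inflation already break all the symmetry that acts on the scalars. The later walls come from an accidental parity of the potential, and the neutrino couplings split its two vacua.

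The main results are:
\begin{itemize}
\item Invariant cross couplings alone leave 24 degenerate vacua in the $A_4\times\mathbb{Z}_4$ model. With the standard alignments, a bias can remove all walls only if both triplets are early fields.
\item In our model, cross couplings give a global minimum that fits $\theta_{12}$ and $\theta_{13}$. It predicts maximal $\theta_{23}$ and maximal CP violation, which agree with the current global fit within $1\sigma$ and $2\sigma$.
\item The one-loop bias is given by Eq.~\eqref{eq:K}. It vanishes at the TBM alignment and is proportional to $\sin^2\theta_{13}$ at leading order.
\item Its sign is given by Eq.~\eqref{eq:sign} for all heavy neutrino masses. On the standard branch, annihilation leaves only normal ordering, with $\sum_km_k\simeq66$--$68$ meV at tree level.
\item The estimated gravitational wave peak measures the heavy neutrino scale through Eq.~\eqref{eq:measure}, and can be visible at LISA or the Einstein Telescope.
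\end{itemize}

\appendix

\section{\boldmath $A_4$ Product Rules}\label{app:A}

In the Ma-Rajasekaran basis, $A_4$ acts on triplets through ${\rm diag}(1,-1,-1)$ and the cyclic permutation of the components. The products of two triplets that we use are
\begin{align}
(\psi\psi')_{\bf 1}&=\psi_1\psi'_1+\psi_2\psi'_2+\psi_3\psi'_3=\psi\cdot\psi'\;,\\
(\psi\psi')_{\bf 1'}&=\psi_1\psi'_1+\omega\,\psi_2\psi'_2+\omega^2\psi_3\psi'_3\;,\\
(\psi\psi')_{\bf 1''}&=\psi_1\psi'_1+\omega^2\psi_2\psi'_2+\omega\,\psi_3\psi'_3\;,\\
(\psi\psi')_{\bf 3}&=(\psi_2\psi'_3+\psi_3\psi'_2,\;\psi_3\psi'_1+\psi_1\psi'_3,\;\psi_1\psi'_2+\psi_2\psi'_1)\;.
\end{align}

\section{Global Minima of the Flavon Potential}\label{app:B}

The potential in Eq.~\eqref{eq:V} is non-negative, so its zeros, if any, are its global minima. The last three terms vanish exactly when $\rho=i^kv_\rho$ and $\eta=\pm v_\eta$. For the triplets, write $\phi=uf$ and $\chi=v_\chi m$. The $\lambda_3$ term makes $m$ a unit vector.

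The conditions $F_i=0$ read
\begin{equation}\label{eq:F}
f_jf_k-f_i+\varepsilon\,m_jm_k=0\;.
\end{equation}
At $\varepsilon=0$, if one component of $f$ vanishes then all do. Otherwise $f_i^2=f_1f_2f_3$ for each $i$, which gives $(1,1,1)$ and its three images under $A_4$. We will choose $v_\phi^2=3u^2[1+\mathcal{O}(\varepsilon)]$, so the $\lambda_4$ term keeps $f$ bounded and away from the origin. For small $\varepsilon$, every zero of $V$ can therefore be rotated so that $f$ is near $(1,1,1)$.

The Jacobian of Eq.~\eqref{eq:F} at that point is $1-2\delta_{ij}$, with eigenvalues $1,-2,-2$. There is thus a unique nearby solution $f(m)$, analytic in $m$ and $\varepsilon$:
\begin{equation}
f_i=1-\frac{\varepsilon}{2}\left(P-m_jm_k\right)+\mathcal{O}(\varepsilon^2)\;,\qquad P=m_1m_2+m_2m_3+m_3m_1\;.
\end{equation}
It satisfies
\begin{equation}
(ff)_{\bf 1'}=\varepsilon Y+\mathcal{O}(\varepsilon^2)\;,\qquad f\cdot f=3-2\varepsilon P+\mathcal{O}(\varepsilon^2)\;,
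\end{equation}
where $Y=m_2m_3+\omega\,m_3m_1+\omega^2m_1m_2$. Let $Z=(mm)_{\bf 1'}$. Since the $n_i^2$ are not all equal, $Z(n)\neq0$. We choose
\begin{equation}
q=\left.\frac{(ff)_{\bf 1'}}{\varepsilon Z}\right|_{m=n}\;,\qquad v_\phi^2=u^2\,f\cdot f\,\Big|_{m=n}\;.
\end{equation}
Then $m=n$ is an exact zero of $V$. By symmetry, so are all six cyclic permutations of $\pm n$.

It remains to exclude other zeros. The $\lambda_2$ and $\lambda_4$ terms impose
\begin{equation}\label{eq:two}
Y(m)-q_0Z(m)=\mathcal{O}(\varepsilon)\;,\qquad P(m)-P(n)=\mathcal{O}(\varepsilon)\;,
\end{equation}
with $q_0=Y(n)/Z(n)$ and analytic remainders. Define
\begin{equation}
r=\frac{m_1+m_2+m_3}{\sqrt3}\;,\qquad z=\frac{m_1+\omega m_2+\omega^2m_3}{\sqrt3}\;.
\end{equation}
Then $Y=z^{*2}-rz$ and $Z=z^{*2}+2rz$. At $\varepsilon=0$ the first condition in Eq.~\eqref{eq:two} becomes
\begin{equation}
z^{*2}=\xi\,rz\;,\qquad\xi=\left.\frac{z^{*2}}{rz}\right|_{m=n}\;.
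\end{equation}
Our assumptions on $n$ make $\xi$ finite and nonzero.

The solutions with $z=0$ are $m=\pm(1,1,1)/\sqrt3$. They have $P=1>P(n)$, so the second condition excludes a neighborhood of them. Any other solution has $r\neq0$. In the local coordinate $\zeta=z/r$ on the sphere it obeys
\begin{equation}
|\zeta|\,e^{-3i\arg\zeta}=\xi\;.
\end{equation}
This has three roots, each of which corresponds to two opposite points. These are the six points already found. The map on the left has a nonzero Jacobian for $\zeta\neq0$, so all six are simple zeros. By compactness of the sphere and the implicit function theorem, there are no others for small $\varepsilon$.

This gives $4\times6=24$ minima in $(\phi,\chi)$, forming one orbit of $A_4\times\mathbb{Z}_4$. With $\rho$ and $\eta$ there are 192, forming the two $G$ orbits of Eq.~\eqref{eq:vac}. Each step above had a nonsingular Jacobian, so the expressions squared in Eq.~\eqref{eq:V} have a Jacobian of full rank at the minima. The Hessian of $V$ is therefore positive definite there.

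\end{document}
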